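\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\real}{{\mathbb R}}
\DeclareMathOperator{\sech}{sech}
\newcommand{\prf}{\noindent{\bf Proof:\,\,}}
\newcommand{\myqed}{{\bf QED}\medskip}
\begin{document}
\title[A limiting angle and harmonic maps]{A limiting angle and infinite
families of harmonic maps between spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corlette and Wald showed by Morse theory that an eigenmap $S^m\to S^n$ with
$m\geq2$ and eigenvalue $\omega>(m-1)^2/4$ gives rise to a sequence of
harmonic maps $S^{m+1}\to S^{n+1}$ converging to the singular equator map.
For the reduced energy, the $k$th map has index at most $k$ and index plus
nullity at least $k$. We give a short elementary proof. The maps come from
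the intermediate value theorem, applied to the limiting value of a phase
angle. One inequality yields both the continuity of this limit and the
convergence of the sequence. Two integrations by parts show that the $k$th
map has index exactly $k$ and nullity zero.
\end{abstract}
\maketitle

\section{Introduction}

For $2\leq m\leq5$, the sphere $S^{m+1}$ has infinitely many rotationally
symmetric harmonic self-maps. They were found by Bizo\'n \cite{B} and by
Bizo\'n and Chmaj \cite{BC}. Corlette and Wald \cite{CW} extended the family
to suspensions of any eigenmap $S^m\to S^n$, $m\geq2$, whose eigenvalue
exceeds $(m-1)^2/4$. Such a suspension is described by a function $h$ on the
real line, and harmonic suspensions are critical points of a reduced energy
$E(h)$. Their main theorem \cite[Theorem 3.7]{CW} provides critical points
$h_k$ with two properties: (1) the index of $h_k$ is at most $k$, and its
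index plus nullity is at least $k$; (2) $h_k$ converges strongly to the zero
function, which represents the singular map onto the equator.

Two methods have been used to produce sequences of this kind. The one in
\cite{CW} is Morse theory on the quotient of a punctured convex set by a
reflection. It requires regularity for a variational inequality, the
Palais-Smale condition, a generic perturbation of the energy, a
cell-attachment theorem for convex sets, and a limiting argument to remove the
perturbation. Variational arguments based on a reflection also apply where
there is no reduction to one variable, as in the recent preprints \cite{FHW}
and \cite{Z} on harmonic self-maps of prescribed degree.

The other method is shooting. Bizo\'n \cite{B}, adapting work of Smoller,
Wasserman and Yau \cite{SW,SWY}, follows an even or odd solution until it
leaves the strip $|h|<\pi/2$ and records its rotation in the phase plane. This
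rotation number jumps at the solutions one is looking for. One therefore
analyzes the orbits that stay in the strip, bounds the rotation of their
neighbors, and constructs the solutions one after another. See \cite{BC,B2,Si}
for further shooting arguments. The index needs separate treatment: in
\cite{B}, a solution with $k$ zeros is shown to have index at least $k$, and
equality is observed numerically.

In this paper we also shoot, but we stop earlier. The equation for $h$ is that
of a pendulum with negative friction, and we follow an orbit only until it
reaches the separatrix of the frictionless pendulum, in finite or infinite
time. The angle at which it arrives is a \emph{continuous} function of the
initial data. The solutions we want are those arriving at a saddle point, so
each is given directly by the intermediate value theorem. The existence of the
limiting angle, its continuity, and the convergence $h_k\to0$ all follow from
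the single inequality (\ref{eq:key}). We then compute the index by comparing
variations with $h_k'$ and with $h_k$. This proves the theorem of \cite{CW} in
a sharper form: $h_k$ has $k$ zeros, index $k$ and nullity zero, and the
convergence is exponential in $k$. Apart from calculus, the proof uses only
existence, uniqueness and continuous dependence for regular initial value
problems.

Several ingredients are borrowed. The reduction to one variable goes back to
Smith \cite{Sm}. Our polar coordinates are a variant of Pr\"ufer's \cite{Pr},
and the square of the radius is, up to a constant factor, the Lyapunov
function of \cite{B,CW}. That an orbit gains energy whenever it turns is a
familiar point in shooting arguments, and (\ref{eq:key}) is a quantitative
form of it. The use of $h'$ to bound the index from below is due to Bizo\'n
\cite{B}. The upper bound uses Picone's identity \cite{Pi}. Comparison with a
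solution and with its derivative is a standard device for autonomous equations
on an interval, such as the Chafee-Infante problem; compare \cite[\S5.3]{H}.
What appears to be new here is the continuous limiting angle, and the
observation that the two comparisons determine the index and nullity of these
maps.

We set up the problem and the polar coordinates in \S1, and compute the index
of a solution with $k$ zeros in \S2. In \S3 we construct the solutions and
prove the main theorem.

\section{Preliminaries}

Let $m\geq2$, and let $F:S^m\to S^n$ be an eigenmap with eigenvalue
$\omega>0$, that is, a harmonic map with $|dF|^2\equiv\omega$. To a function
$h:\real\to[-\frac\pi2,\frac\pi2]$ we associate the map
\begin{equation}\label{eq:map}
(\psi\sech x,\ \tanh x)\longmapsto(F(\psi)\cos h(x),\ \sin h(x)),
\qquad \psi\in S^m,\ x\in\real,
\end{equation}
from $S^{m+1}$ minus its poles to $S^{n+1}$. Put
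\[
a=m-1,\qquad \rho(x)=\sech^{a}x,\qquad p(x)=-\rho'/\rho=a\tanh x.
\]
Up to a constant factor, the energy of (\ref{eq:map}) is
\[
E(h)=\frac12\int_{\real}\left[(h')^2+\omega\cos^2h\right]\rho\,dx,
\]
and the map is harmonic precisely when
\begin{equation}\label{eq:ode}
h''-ph'+\frac\omega2\sin2h=0;
\end{equation}
see \cite{Sm,ER}. As in \cite{CW}, we regard $E$ as a function on the Hilbert
space $H$ of locally absolutely continuous functions with
\[
\|v\|_H^2=\int_{\real}\left[(v')^2+v^2\right]\rho\,dx<\infty,
\]
and we seek critical points in $C=\{h\in H:|h|\leq\frac\pi2\}$ other than
$h_\infty\equiv0$. Write $\tilde C=(C-\{h_\infty\})/\pm$.

If $\chi$ is a smooth compactly supported function equal to $1$ near $0$, then
$\chi(x/R)v(x)\to v$ in $H$ as $R\to\infty$, for every $v\in H$. So it is
enough to test $dE$ on compactly supported variations. Since $\rho$ is
integrable, every solution of (\ref{eq:ode}) with $h$ and $h'$ bounded lies in
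$H$ and is therefore a critical point. The Hessian there is
\[
Q(v,w)=\int_{\real}\left[v'w'-\omega\cos(2h)\,vw\right]\rho\,dx .
\]

\begin{defn}
The index of a critical point is the largest dimension of a subspace of $H$ on
which $Q$ is negative definite. The nullity is the dimension of the kernel of
$Q$. Their sum is the extended index.
\end{defn}

We will study (\ref{eq:ode}) in the region $|h|<\frac\pi2$,
$|h'|<\sqrt\omega\cos h$ of the phase plane. The coordinates $X=\sin h$,
$Y=-h'/\sqrt\omega$ identify this region with the open unit disk, and turn
(\ref{eq:ode}) into
\[
X'=-\sqrt{\omega(1-X^2)}\;Y,\qquad Y'=\sqrt{\omega(1-X^2)}\;X+pY.
\]
Introduce polar coordinates $(r,\phi)\in(0,1)\times\real$ by
\begin{equation}\label{eq:polar}
\sin h=r\cos\phi,\qquad h'=-\sqrt\omega\,r\sin\phi .
\end{equation}
Since $rr'=XX'+YY'$ and $r^2\phi'=XY'-YX'$, equation (\ref{eq:ode}) is
equivalent in the punctured disk to the smooth system
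\begin{equation}\label{eq:sys}
r'=p\,r\sin^2\phi,\qquad
\phi'=\sqrt{\omega(1-r^2\cos^2\phi)}+\frac p2\sin2\phi .
\end{equation}
Solutions of (\ref{eq:sys}) are always understood to satisfy $0<r<1$.

\begin{lemma}\label{lem:basic}
Let $(r,\phi)$ solve (\ref{eq:sys}) on an interval, and put
$M=\sqrt\omega+\frac a2$.
\begin{enumerate}
\item[(i)] For $x\geq0$ we have $0\leq r'\leq ar$ and $|\phi'|\leq M$.
\item[(ii)] If $\phi(x_0)=c$ is a multiple of $\frac\pi2$, then $\phi(x)<c$
for $x<x_0$ and $\phi(x)>c$ for $x>x_0$.
\end{enumerate}
\end{lemma}
\prf Part (i) holds because $0\leq p\leq a$ for $x\geq0$. For (ii), note that
$\phi-c$ has positive derivative at each of its zeros, so it has only one.
\myqed

\section{The index of a solution with $k$ zeros}

\begin{thm}\label{thm:index}
Let $h$ solve (\ref{eq:ode}) on $\real$, with $|h|\leq\frac\pi2$ and $h'$
bounded. If $h$ has exactly $k$ zeros, $0\leq k<\infty$, then it has index $k$
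and nullity zero.
\end{thm}
\prf The zeros of $h$ are simple, by uniqueness for (\ref{eq:ode}).

We first show that the index is at least $k$, and for this we may assume
$k\geq1$. Let $u=h'$. Both $u$ and $u'$ are bounded, by (\ref{eq:ode}).
Differentiating (\ref{eq:ode}) gives $u''-pu'+\omega\cos(2h)u=p'u$, and hence
\begin{equation}\label{eq:lower}
\left[(u')^2-\omega\cos(2h)u^2\right]\rho=(\rho uu')'-p'u^2\rho .
\end{equation}
By Rolle's theorem, choose a zero of $u$ between each two consecutive zeros of
$h$. These $k-1$ points divide $\real$ into intervals $I_1,\ldots,I_k$. Let
$u_j\in H$ equal $u$ on $I_j$ and $0$ elsewhere. It is nonzero because $I_j$
contains a simple zero of $h$. The function $\rho uu'$ tends to zero at both
ends of $I_j$, finite or infinite, and $p'=a\sech^2x>0$. So (\ref{eq:lower})
gives
\[
Q(u_j,u_j)=-\int_{I_j}p'u^2\rho\,dx<0 .
\]
As $Q(u_i,u_j)=0$ for $i\neq j$, the index is at least $k$.

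Next we show that $Q(v,v)>0$ for every nonzero $v\in H$ which vanishes at the
$k$ zeros of $h$. Write (\ref{eq:ode}) as $(\rho h')'=-\rho qh$, where $q$ is
the bounded function $\omega\sin(2h)/(2h)$. Away from the zeros of $h$ we have
Picone's identity
\begin{equation}\label{eq:picone}
\left[(v')^2-qv^2\right]\rho
=\left(\frac{\rho h'v^2}{h}\right)'+\left(v'-\frac{h'}{h}v\right)^2\rho .
\end{equation}
Near a zero $z$ of $h$, the Cauchy-Schwarz inequality gives
\[
v(x)^2\leq|x-z|\,\Big|\int_z^x(v')^2\Big|=o(|x-z|).
\]
Since $z$ is simple, $\rho h'v^2/h\to0$ as $x\to z$. If $v$ has compact
support, integrating (\ref{eq:picone}) over each component of $\{h\neq0\}$
therefore gives $\int[(v')^2-qv^2]\rho\,dx\geq0$. For general $v$ the same
inequality follows by applying it to $\chi(x/R)v(x)$ and letting
$R\to\infty$. Thus
\[
Q(v,v)\geq\omega\int_{\real}\left[\frac{\sin2h}{2h}-\cos2h\right]v^2\rho\,dx>0,
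\]
because $\sin t-t\cos t=\int_0^t\tau\sin\tau\,d\tau>0$ for $0<t\leq\pi$.

So $Q$ is positive definite on a subspace of codimension $k$, and every
subspace on which $Q\leq0$ has dimension at most $k$. This applies to the
direct sum of the kernel and any negative definite subspace. Hence the
extended index is at most $k$, while the index is at least $k$. \myqed

\section{The intermediate value theorem applied}

Fix an integer $k\geq1$. For $0<s<1$, let $(r_s,\phi_s)$ be the solution of
(\ref{eq:sys}) with
\[
r_s(0)=s,\qquad \phi_s(0)=-\frac{k\pi}{2},
\]
and let $[0,T_s)$, $T_s\leq\infty$, be its maximal forward interval of
existence. We want a solution tending to $(r,\phi)=(1,0)$, which corresponds to
the saddle point $(h,h')=(\frac\pi2,0)$. The equation for $r$ suggests
measuring angles by
\[
G(\phi)=\int_0^\phi\sin^2t\,dt=\frac\phi2-\frac{\sin2\phi}{4},
\]
which is an increasing homeomorphism of $\real$.

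\begin{lemma}\label{lem:limit}
As $x\to T_s$, the angle $\phi_s(x)$ has a finite limit $\Phi(s)$, and
$r_s(x)\to1$. For all $x\in[0,T_s)$ and $\delta>0$,
\begin{equation}\label{eq:key}
\left|G(\Phi(s))-G(\phi_s(x))\right|
\leq M\delta+\frac{M}{p(\delta)}\log\frac1{r_s(x)} .
\end{equation}
\end{lemma}
\prf We drop the subscript $s$. By Lemma \ref{lem:basic}(i),
$|G(\phi)'|\leq M\sin^2\phi$. This is at most $M$ up to time $\delta$.
Afterwards it is at most $M(\log r)'/p(\delta)$, by the equation for $r$.
Since $r$ is nondecreasing and less than $1$, the integral
$\int_x^T|G(\phi)'|$ is bounded by the right side of (\ref{eq:key}). This
proves that $\Phi$ exists and satisfies (\ref{eq:key}).

Suppose that $r\to r_*<1$. Then $T=\infty$, as otherwise the solution could be
continued. By (\ref{eq:sys}), $r'$ and $\phi'$ have limits at infinity, and
these must vanish because $r$ and $\phi$ converge. The first equation gives
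$\sin\Phi=0$. The second then gives $\sqrt{\omega(1-r_*^2)}=0$, a
contradiction. \myqed

\begin{lemma}\label{lem:ivt}
The function $\Phi$ is continuous on $(0,1)$. If $\omega>a^2/4$, it has a zero.
\end{lemma}
\prf Fix $s_0$ and $\epsilon>0$, and take $\delta=\epsilon/(2M)$. Since
$r_{s_0}\to1$, there is an $x<T_{s_0}$ at which the right side of
(\ref{eq:key}) is less than $\epsilon$ for $s=s_0$. By continuous dependence
on initial data, for all $s$ near $s_0$ we have $x<T_s$, the right side of
(\ref{eq:key}) is still less than $\epsilon$, and
$|G(\phi_s(x))-G(\phi_{s_0}(x))|<\epsilon$. Hence
$|G(\Phi(s))-G(\Phi(s_0))|<3\epsilon$, and $\Phi$ is continuous.

In (\ref{eq:key}), put $x=0$ and let first $s\to1$ and then $\delta\to0$. This
shows that $\Phi(s)\to-k\pi/2<0$ as $s\to1$.

If $\omega>a^2/4$, choose $b\in(0,1)$ so small that
$\kappa=\sqrt{\omega(1-b^2)}-\frac a2>0$. For $s<b$, the radius $r_s$ first
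reaches $b$ at some time $x_s$, and $r_s'\leq ar_s$ gives
$x_s\geq a^{-1}\log(b/s)$. On $[0,x_s]$ we have $\phi_s'\geq\kappa$ by
(\ref{eq:sys}), so $\phi_s(x_s)>0$ when $s$ is small. By Lemma
\ref{lem:basic}(ii), $\phi_s$ then stays positive, and $\Phi(s)\geq0$. The
intermediate value theorem now gives a zero. \myqed

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $F:S^m\to S^n$ be an eigenmap with $m>1$ and eigenvalue
$\omega>(m-1)^2/4$. Then $E$ has critical points $h_0,h_1,h_2,\ldots$ in
$C-\{h_\infty\}$, distinct in $\tilde C$, with the following properties.
\begin{enumerate}
\item[(i)] $h_k$ has exactly $k$ zeros, $h_k(-x)=(-1)^kh_k(x)$, and
$h_k(x)\to\frac\pi2$ as $x\to\infty$.
\item[(ii)] The index and the extended index of $h_k$ both equal $k$.
\item[(iii)] $h_k\to h_\infty$ strongly in $H$. In fact
$\|h_k\|_H\leq Ae^{-ck}$, where $A,c>0$ depend only on $m$ and $\omega$.
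\end{enumerate}
\end{thm}
\prf Take $h_0\equiv\frac\pi2$. For $k\geq1$, let $s_k$ be a zero of $\Phi$,
let $(r,\phi)$ be the corresponding solution on $[0,T)$, and put
$h_k=\arcsin(r\cos\phi)$. This solves (\ref{eq:ode}). By (\ref{eq:polar}) and
Lemma \ref{lem:limit}, $(h_k,h_k')\to(\frac\pi2,0)$ as $x\to T$. If $T$ were
finite, uniqueness for (\ref{eq:ode}) at $x=T$ would force
$h_k\equiv\frac\pi2$. So $T=\infty$.

Since $p$ is odd and $\phi(0)=-k\pi/2$, the formulas
\[
r(-x)=r(x),\qquad \phi(-x)=-k\pi-\phi(x)
\]
extend $(r,\phi)$ to a solution of (\ref{eq:sys}) on $\real$, and the extended
$h_k$ satisfies $h_k(-x)=(-1)^kh_k(x)$. The zeros of $h_k$ are the points where
$\phi$ is an odd multiple of $\frac\pi2$. Now $\phi$ tends to $-k\pi$ at
$-\infty$ and to $0$ at $+\infty$. By Lemma \ref{lem:basic}(ii), it takes each
of the $k$ odd multiples of $\frac\pi2$ between these limits exactly once, and
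takes no others. This proves (i), and shows that the $h_k$ are distinct in
$\tilde C$.

By (\ref{eq:polar}), $|h_k'|\leq\sqrt\omega$. So $h_k$ is a critical point in
$C$, and (ii) follows from Theorem \ref{thm:index}.

Finally, (\ref{eq:key}) with $s=s_k$, $x=0$ and $\delta=1$ reads
\[
\frac{k\pi}{4}\leq M+\frac{M}{p(1)}\log\frac1{s_k},
\]
so $s_k\to0$ exponentially in $k$. By (\ref{eq:polar}) we have
$(h_k')^2+h_k^2\leq(\omega+\frac{\pi^2}{4})r^2$, and by Lemma
\ref{lem:basic}(i) we have $r(x)\leq\min(1,s_ke^{a|x|})$. Also
$\rho\leq2^ae^{-a|x|}$. With $B=2^{a+1}(\omega+\frac{\pi^2}{4})$, it follows
that
\[
\|h_k\|_H^2\leq B\int_0^\infty\min(1,s_k^2e^{2ax})\,e^{-ax}\,dx
\leq\frac{2B}{a}\,s_k .
\]
This proves (iii). \myqed

Parts (ii) and (iii) contain Theorem 3.7 of \cite{CW}. The subsequences
$(h_{2j})$ and $(h_{2j+1})$ give their Theorem 3.8, which asks for even and for
odd critical points converging to $h_\infty$.

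The passage from $h_k$ to a map of spheres is the usual one. By (i), the map
(\ref{eq:map}) extends continuously over the poles. It has finite energy and
is harmonic away from two points, which have zero capacity, so it is weakly
harmonic. A continuous weakly harmonic map between closed Riemannian manifolds
is smooth \cite{J}. Deforming $h_k$ linearly with its limits fixed shows that
the map is homotopic to the suspension of $F$ for odd $k$, and to a constant
for even $k$. As in \cite{CW}, the index refers to $E$, and so counts only
variations of the form (\ref{eq:map}).

We close by recording which properties of the equation $h''-ph'+g(h)=0$, with
$g(h)=\frac\omega2\sin2h$, were responsible for each step.
\begin{enumerate}
\item Both $p$ and $g$ are odd, so it suffices to work on a half-line.
\item The coefficient $p$ is bounded and $p'>0$. This underlies
(\ref{eq:key}) and the lower bound on the index.
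\item The origin is a spiral point of the limiting equation, that is,
$g'(0)>p(\infty)^2/4$. This was used only in the last paragraph of the proof
of Lemma \ref{lem:ivt}.
\item The inequality $g(h)/h>g'(h)$ holds for $0<|h|\leq\frac\pi2$. This gives
the upper bound on the extended index.
\end{enumerate}
The last inequality also holds for $g(h)=h(1-h^2)$. With $p=\tanh(x/2)$, this
is the static Yang-Mills equation on the extremal Reissner-Nordstr\"om
background. Bizo\'n and Kahl \cite[\S2]{BK} showed that its solution with $k$
zeros has at least $k$ unstable modes, and found numerically that there are no
more. The second half of the proof of Theorem \ref{thm:index}, with
$\rho=\sech^2(x/2)$ and $q=1-h^2$, proves that upper bound as well.

\end{document}
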